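\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aaff}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Xbar}{\overline{X}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\crr}{cr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\grad}{grad}
\newcommand{\step}[2]{\smallskip\noindent\emph{\underline{Step #1: #2.}}}

\begin{document}

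\title{Universality for point configurations in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the enumerative geometry of point configurations in $\PP^{r-1}$ is universal as soon as $r\geqslant 3$. From any system of integer polynomial equations with finitely many complex solutions we construct, in polynomial time, a projective configuration count whose last digits give the number of solutions. We also show that every variety over $\overline{\Q}$ is stably birational to a boundary stratum of \emph{every} simple normal crossings compactification of the moduli space of sufficiently many points, and to a boundary \emph{divisor} of Kapranov's Chow quotient. The first result determines the difficulty of computing the counts of Fink, Nabijou and Silversmith. The second confirms their suspicion that no compactification has a recursive normal crossings boundary. The main tools are an approximate von Staudt construction using only generic cross-ratios, and a congruence which splits a codimension two constraint into two divisors.
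\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Projective configuration counts}
Let $X(r,[n])$ be the space of $n$ labelled points of $\PP^{r-1}$ in linear general position, modulo $\PGL_r$. To a tuple $\Ical=(I_1,\ldots,I_k)$ of $(r+2)$-element subsets of $[n]$, with $k=n-r-1$, Fink, Nabijou and Silversmith \cite{FNS} attach the \textbf{projective configuration count}
\[ d_{r,n}(\Ical)=\deg\Big(X(r,[n])\to\prod_{j=1}^k X(r,I_j)\Big). \]
They bound it by a number of weighted transversals. They also prove that, in characteristic zero,
\begin{equation}\label{eq:reduction}
d_{r+1,n+1}(I_1\sqcup\{n+1\},\ldots,I_k\sqcup\{n+1\})=d_{r,n}(I_1,\ldots,I_k)
\end{equation}
\cite[Theorem~B]{FNS}.

For $r=2$ these numbers are the cross-ratio degrees \cite{Sil,BELL}. They are computed by a combinatorial recursion of Goldner \cite{Gol}, which reflects the fact that the boundary strata of $\Mbar_{0,n}$ are products of smaller spaces of the same kind. For $r\geqslant3$, the authors of \cite{FNS} ask for a combinatorial algorithm. They single out the construction of a compactification with a similarly recursive boundary as the central problem of the subject, while doubting that one exists. This paper addresses both questions.

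\subsection{Universality of the counts}
We specify polynomials by \textbf{circuits}. A circuit is a sequence of polynomials, each of which is $0$, $1$, a variable, or the difference or product of two earlier terms. Its \textbf{size} is its length. A polynomial written out monomial by monomial has a circuit of polynomial size. We write $d^{\Bbbk}_{r,n}$ for the count over an algebraically closed field $\Bbbk$, and omit the superscript in characteristic zero.

\begin{mainthm}[Theorems~\ref{thm:square} and~\ref{thm:euler}]\label{thm:A}
Fix $r\geqslant3$. Let $M\geqslant2$ and $m\geqslant1$ be integers.
\begin{enumerate}
\item Let $V\subseteq\C^N$ be the zero set of a finite list of integer polynomials. There is a tuple $\Ical$ with
\[ d_{r,n}(\Ical)\equiv\chi(V)\pmod{M^m}, \]
where $\chi$ is the topological Euler characteristic. If $V$ is finite, $\chi(V)$ is its number of points.
\item Let $F_1,\ldots,F_N\in\Z[c_1,\ldots,c_l][u_1,\ldots,u_N]$, and let $Z_\Bbbk\subseteq\Aaff^N$ be their zero scheme over $\Bbbk(c_1,\ldots,c_l)$. There is a single tuple $\Ical$ such that
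\[ d^{\Bbbk}_{3,n}(\Ical)\equiv\len Z_\Bbbk\pmod{M^m} \]
for every algebraically closed field $\Bbbk$, of any characteristic, for which $Z_\Bbbk$ is finite.
\end{enumerate}
In both cases $\Ical$ is constructed from a circuit for the equations, in time polynomial in its size, $M$ and $m$.
\end{mainthm}

Here $\len$ is the dimension of the coordinate ring. By B\'ezout's theorem, a polynomially large $m$ suffices to recover the number of solutions exactly.

\subsection{Algorithms}
To state the consequences, fix a set $T$ of markings. Two collections of constraints can be glued along $T$ by making their other markings disjoint. The resulting counts form an infinite \textbf{gluing matrix}, with entry $0$ when the number of constraints is wrong. For $r=2$ this matrix has finite rank, because it factors through the intersection pairing of $\Mbar_{0,T}$.

\begin{maincor}[Section~\ref{sec:algorithms}]\label{cor:B}\leavevmode
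\begin{enumerate}
\item For each $r\geqslant3$, computing $d_{r,n}(\Ical)$ is polynomial-time equivalent to computing the degree of an arbitrary polynomial map $\C^N\to\C^N$ given by a circuit.
\item For every finite set of primes there is a tuple $\Ical$ such that $d^\Bbbk_{3,n}(\Ical)$ is even exactly when the characteristic of $\Bbbk$ lies in that set.
\item For $r=3$ and $|T|=6$ the gluing matrix has infinite rank.
\end{enumerate}
\end{maincor}

So no rule for the counts is independent of the characteristic, and there is no gluing formula with finite-dimensional state spaces. We do not prove that no combinatorial rule of any kind exists in characteristic zero. What we prove is that such a rule would also count the solutions of every polynomial system. That problem is complete for the class $\mathsf{GCC}$ of B\"urgisser and Cucker \cite{BC}. It was recently placed in the counting hierarchy \cite{AGS}, and to our knowledge it is not known to reduce to $\#\mathsf{P}$.

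\subsection{Compactifications}
Here we work in characteristic zero. A \textbf{compactification} is a complete variety containing $X(r,[n])$ as a dense open subset. A \textbf{cross-ratio} on $X(r,[n])$ is the function obtained by projecting from $r-2$ of the points and taking the cross-ratio of four others. We say that \textbf{cross-ratios extend} to a compactification if each of them extends to a morphism to $\PP^1$. This holds for Kapranov's Chow quotient \cite[Theorem~1.6.6]{Kap}, and hence for everything which dominates it.

\begin{mainthm}[Section~\ref{sec:boundary}]\label{thm:C}
Let $Y$ be an irreducible variety over $\overline{\Q}$. There is an integer $n_Y$ such that the following hold for all $r\geqslant3$ and $n\geqslant r+n_Y$.
\begin{enumerate}
\item Every smooth compactification of $X(r,[n])$ with simple normal crossings boundary has a boundary stratum stably birational to $Y$.
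\item Every compactification to which cross-ratios extend, however singular, has a boundary divisor birational to the product of $Y$ with a projective space.
\item The conclusion of \textup{(2)} holds for the log canonical model of $X(r,[n])$, if that model exists.
\end{enumerate}
\end{mainthm}

The spaces $X(r,[n])$ are rational, and so is anything built from them by products, projective bundles and birational modifications. Taking $Y$ to be an elliptic curve therefore rules out a recursive normal crossings boundary for large $n$. A recursion through some larger class of moduli spaces would have to include every variety over $\overline\Q$, up to stable birational equivalence.

A second basic feature of $\Mbar_{0,n}$, the flatness of its forgetful maps, is also unattainable.

\begin{mainthm}[Section~\ref{sec:flat}]\label{thm:D}
Let $r\geqslant3$ and $n_0\geqslant r+2$, and let $\Xbar_0$ be any compactification of $X(r,[n_0])$. For all large $n$, there is no compactification $\Xbar$ of $X(r,[n])$ such that cross-ratios extend to $\Xbar$ and the forgetful map extends to a flat morphism $\Xbar\to\Xbar_0$.
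\end{mainthm}

\subsection{Earlier work}
The model for these results is Mn\"ev's theorem \cite{Mn,Laf,Vak}, which uses von Staudt's constructions to encode equations by \emph{special} configurations. Keel and Tevelev \cite{KT} studied its effect on the Chow quotient. They showed that for $r=3$ and $n\geqslant9$ this quotient is not the log canonical model, asked what that model is, and remarked that forgetful maps between Chow quotients need not be flat. Elliptic curves and K3 surfaces already occur among realisation spaces of ten points \cite{IKK}.

Our setting differs in that no incidence may be imposed. Each constraint takes an independent generic value, and the compactification is arbitrary. We make von Staudt's constructions hold modulo an auxiliary coordinate $t$, and then isolate the locus $t=0$, either by a congruence or by a valuation.

Several ideas are borrowed. Computing modulo a small parameter comes from border complexity \cite{Bini}. Simulating negative weights by working modulo a large integer goes back to Valiant \cite{Val}. Reducing Euler characteristics to degrees of gradient maps follows \cite{DP,BCL}. The passage from a logarithmic form to a stratum is a standard argument with log canonical centres \cite{Kol}.

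\subsection{Prospects}
Our constructions use many markings. It would be interesting to find the least $n$ for which the Chow quotient of $n$ points in the plane has an irrational boundary divisor. It is also natural to seek large classes of tuples $\Ical$ on which a tropical algorithm does work.

\subsection*{Notation}
The ground field $\Bbbk$ is algebraically closed. It has arbitrary characteristic, except in Sections~\ref{sec:euler} and~\ref{sec:compact} and in Corollary~\ref{cor:B}(1). The degree of a rational map between varieties of equal dimension is the degree of the extension of function fields, or $0$ if the map is not dominant.

\section{Setup}

\subsection{Frames and cross-ratios}
Let $A$ be a set of markings. We regard each marking as a point of $\PP^2$ over the function field of $X(3,A)$. In particular, no three distinct markings are collinear. A \textbf{frame} is an ordered quadruple of distinct markings. Having chosen one, we place it at
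\[ e_1=(1:0:0),\quad e_2=(0:1:0),\quad e_3=(0:0:1),\quad e_0=(1:1:1). \]
Every other marking $p=(p_1:p_2:p_3)$ then has affine coordinates $x_p=p_1/p_3$ and $y_p=p_2/p_3$. Together these freely generate the function field.

Write $[abc]$ for the determinant of three vectors. The cross-ratios on $X(3,A)$ are the functions
\[ \crr(a;b,c,d,q)=\frac{[abq]\,[adc]}{[abc]\,[adq]}. \]
As a function of $q$, this is a coordinate on the pencil of lines through $a$. For example,
\[ x_p=\crr(e_2;e_3,e_0,e_1,p),\qquad y_p=\crr(e_1;e_3,e_0,e_2,p). \]
For any $r$, if $\phi$ is a cross-ratio then so is $1-\phi$, and both are units on $X(r,[n])$.

\subsection{Divisor classes}
By a \textbf{divisor class} on a variety $X$ we mean a line bundle on some normal projective birational model of $X$, up to pullback. Intersection numbers of divisor classes are computed on a common model, and are unchanged by extending the ground field. A rational map $p\colon X\dashrightarrow\PP^a$ gives a class $h(p)=p^*\mathcal O(1)$. If $p_i\colon X\dashrightarrow\PP^{a_i}$ are rational maps with $\sum a_i=\dim X$, then
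\begin{equation}\label{eq:degree}
\deg\Big((p_i)_i\colon X\dashrightarrow\prod_i\PP^{a_i}\Big)=\prod_i h(p_i)^{a_i}.
\end{equation}

\section{Ruler programs}\label{sec:ruler}

This section shows how to compute with generic cross-ratios. It is the common input to Theorems~\ref{thm:A}, \ref{thm:C} and~\ref{thm:D}.

\subsection{Ruler steps}
For distinct markings $a,b,c,d$ and a new indeterminate $\lambda$, let $L(a;b,c,d)$ be the line through $a$ with equation
\begin{equation}\label{eq:line}
[abq]\,[adc]=\lambda\,[abc]\,[adq]
\end{equation}
in the variable point $q$. We call $a$ its \textbf{centre}. Each use of this notation introduces a fresh indeterminate.

A \textbf{ruler step} adds a marking $q$ and records two cross-ratios
\[ \lambda=\crr(a;b,c,d,q),\qquad\lambda'=\crr(a';b',c',d',q),\qquad a\neq a', \]
whose other arguments are earlier markings. These are birational coordinates for $q$. So the step adjoins two independent indeterminates to the function field, and in terms of them
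\[ q=L(a;b,c,d)\cap L(a';b',c',d'). \]

A \textbf{ruler program} starts from the frame and some input markings, and performs ruler steps. Some affine coordinates of the inputs are declared to be \textbf{variables}. The other coordinates of the inputs, together with the recorded cross-ratios, are the \textbf{parameters}. Let $K$ be the field generated over $\Bbbk$ by the parameters. If $A$ is the final set of markings, then $\Bbbk(X(3,A))$ is the field of rational functions in the variables over $K$. All parameters and variables are cross-ratios. None of the programs below depends on $\Bbbk$.

Equation~\eqref{eq:line} has total degree five in $a,b,c,d$. Hence after $s$ steps, every marking has homogeneous coordinates which are polynomials over $K$, of degree at most $10^s$ in the variables.

\subsection{Monomials}
Write $f\doteq g$ if $f/g\in K^*$. Call $f$ \textbf{marked} if $f\doteq x_p$ for some marking $p\notin\{e_1,e_2,e_3\}$. Thus $1$ is marked by $e_0$.

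\begin{lemma}\label{lem:monomial}
Let $f$ and $g$ be marked, and let $p\notin\{e_1,e_2,e_3\}$ be a marking. In a bounded number of steps we can mark $y_p$, $f/g$ and $fg$, and create a marking $q$ with $x_q\doteq f$ and $y_q\doteq g$.
\end{lemma}

\begin{proof}
The lines $L(e_2;e_3,p,e_1)$, $L(e_1;e_3,p,e_2)$ and $L(e_3;e_1,p,e_2)$ have equations
\[ x=\lambda x_p,\qquad y=\lambda y_p,\qquad y/x=\lambda y_p/x_p. \]
So, up to $\doteq$, one step can copy any two of the functions $x$, $y$, $y/x$ from existing markings to a new one.

Copying $y/x\doteq1$ from $e_0$ produces $(x_p,x_p)$ or $(y_p,y_p)$. This marks $y_p$. From $(f,f)$ and $(g,g)$ we obtain $(f,g)$, and likewise $(g,f)$. Copying $y/x$ from the latter and $x$ from $e_0$ gives $(1,f/g)$, so $f/g$ can be marked. Finally, $fg=f/(1/g)$.
\end{proof}

\subsection{Polynomials}\label{sec:poly}
Now take inputs $(t,\eta_0),(u_1,\eta_1),\ldots,(u_N,\eta_N)$, with variables $t$ and $u=(u_1,\ldots,u_N)$. Consider the ring
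\[ R=\{P/\Delta:\ P,\Delta\in K[u,t],\ \Delta(u,0)\in K^*\}. \]
Setting $t=0$ gives a reduction map $R\to K[u]$ with kernel $tR$, which we denote by a bar. An element whose reduction lies in $K^*$ is a unit.

\begin{proposition}\label{prop:approx}
Suppose that $F_1,\ldots,F_e\in\Z[c_1,\ldots,c_l][u]$ occur in a circuit of size $s$. There is a ruler program with $O(s)$ steps, having the $c_j$ among its parameters, which marks elements $\widetilde F_i\in R$ with $\widetilde F_i\equiv F_i\pmod t$.
\end{proposition}

\begin{proof}
Call a marking $p\neq e_3$ \textbf{regular} if $x_p,y_p\in R$. In that case we represent it by the vector $(x_p,y_p,1)$ and call $\bar p$ its \textbf{limit}.

\step{1}{Approximate joins}
Suppose that markings $a,a'$ are represented by vectors in $R^3$ with the same reduction $\bar a\in K^3$. Let $p$ be regular, and let $b$ be a frame point with $[\bar p\,b\,\bar a]\in K^*$. Assume that $p,a,a',b$ are distinct. The line $L(p;a,a',b)$ has equation
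\[ [p\,a\,q]\,[p\,b\,a']=\lambda\,[p\,a\,a']\,[p\,b\,q], \]
with coefficients in $R$. The right side vanishes modulo $t$. So the equation reduces to a $K^*$-multiple of $[\bar p\,\bar a\,q]=0$, in which $\lambda$ no longer appears.

\step{2}{Four pencils}
By Lemma~\ref{lem:monomial}, create markings
\[ w_1\doteq(1/t,1),\qquad w_2\doteq(1,1/t),\qquad w_3\doteq(t,t). \]
Then $w_i$ is represented by a vector in $R^3$ reducing to $e_i$. By Step~1, the line $L(e_0;e_3,w_3,e_2)$ reduces to $q_1=q_2$. The line $L(e_2;e_3,w_1,e_1)$ has equation $tq_1=\kappa q_3$ with $\kappa\in K^*$, and so reduces to $q_3=0$. Their intersection is a marking $o$ represented by a vector reducing to $(1,1,0)$. Repeat this step to get a second such marking $o'$.

For a regular marking $p$, Step~1 now supplies the following lines.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
name & line & reduction\\ \hline
vertical & $L(p;e_2,w_2,e_1)$ & $x=\bar x_p$\\
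horizontal & $L(p;e_1,w_1,e_2)$ & $y=\bar y_p$\\
diagonal & $L(p;o,o',e_1)$ & $x-y=\bar x_p-\bar y_p$\\
radial (only if $\bar x_p=1$) & $L(p;e_3,w_3,e_2)$ & $y=\bar y_p\,x$\\ \hline
\end{tabular}
\end{center}
In each row the four markings are distinct. Indeed $e_1,e_2,w_1,w_2,o,o'$ are not regular, and $\bar x_p=1$ excludes $w_3$.

Take two of these lines, either of two different kinds among the first three, or one vertical and one radial. The determinant of their linear parts reduces to an element of $K^*$, so it is a unit of $R$. If the centres differ, a ruler step therefore creates a regular marking whose limit is the intersection of the reduced lines. If the centres coincide, the common centre already has this limit.

\step{3}{Arithmetic}
Call $f\in K[u]$ \textbf{available} if some regular marking has limit $(f,*)$. The markings $w_3$ and $e_0$ and the inputs make $0$, $1$ and the $u_i$ available. The step with lines $x=\lambda$ and $y=\lambda'$ makes a new parameter $c_j=\lambda$ available.

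Intersect the diagonal through $w_3$ with a vertical or a horizontal line. This turns a limit $(f,*)$ or $(*,f)$ into $(f,f)$. Hence if $f$ and $g$ are available, we can create a marking with limit $(f,g)$. Then:
\begin{itemize}
\item the diagonal through $(f,g)$ meets the vertical through $w_3$ at $(0,g-f)$;
\item the radial line through $(1,g)$ meets the vertical through $(f,*)$ at $(f,fg)$.
\end{itemize}
So $g-f$ and $fg$ become available in a bounded number of steps. Following the circuit proves the proposition.
\end{proof}

\section{Universality of the counts}

Throughout this section $Q=M^m$.

\begin{theorem}[Theorem~\ref{thm:A}(2)]\label{thm:square}
From a circuit for $F_1,\ldots,F_N\in\Z[c][u_1,\ldots,u_N]$ one can construct a tuple $\Ical$, in time polynomial in its size, $M$ and $m$, such that $d^\Bbbk_{3,n}(\Ical)\equiv\len Z_\Bbbk\pmod Q$ whenever $Z_\Bbbk$ is finite.
\end{theorem}

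\subsection{Proof outline}
The proof consists of two congruences modulo $Q$.
\begin{itemize}
\item Section~\ref{sec:curve}. The length of $Z_\Bbbk$ is congruent to the degree of a map given by cross-ratios (Proposition~\ref{prop:cr}).
\item Section~\ref{sec:split}. Every such degree is congruent to a projective configuration count (Proposition~\ref{prop:split}).
\end{itemize}
Theorem~\ref{thm:square} is the composite of these two propositions. We deduce Theorem~\ref{thm:A}(1) in Section~\ref{sec:euler}, and Corollary~\ref{cor:B} in Section~\ref{sec:algorithms}.

\subsection{From equations to cross-ratios}\label{sec:curve}

\begin{proposition}\label{prop:cr}
In the situation of Theorem~\ref{thm:square}, one can construct in polynomial time a set $A$ of $k+4$ markings and cross-ratios $\phi_1,\ldots,\phi_{2k}$ on $X(3,A)$, independent of $\Bbbk$, such that
\[ \deg(\phi_1,\ldots,\phi_{2k})\equiv\len Z_\Bbbk\pmod Q \]
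whenever $Z_\Bbbk$ is finite.
\end{proposition}

\begin{proof}
\step{1}{The program}
By Proposition~\ref{prop:approx} and Lemma~\ref{lem:monomial}, we can mark the functions $G_i=\widetilde F_i/t$ for $i=1,\ldots,N$. Say this takes $s$ steps, and put $E=Q\cdot10^{sN}$.

The line $L(e_2;p,p',e_1)$ has equation $x=(1-\lambda)x_p+\lambda x_{p'}$. Using such lines $N$ times, we mark a linear form $\ell$ in $t,u_1,\ldots,u_N$. Its coefficients, up to scale, are generic over the field of parameters used in the first $s$ steps. By repeated squaring, $O(\log E)$ further steps mark $t\ell^E$.

Let the $\phi_i$ be all the parameters, together with the $x$-coordinates of the markings for $G_1,\ldots,G_N$ and $t\ell^E$. Their number is $\dim X(3,A)$. Their degree is that of the map
\[ (G_1,\ldots,G_N,t\ell^E)\colon\Aaff^{N+1}_K\dashrightarrow\Aaff^{N+1}_K. \]

\step{2}{A curve}
Let $U\subseteq\Aaff^{N+1}_K$ be the open set where the denominators of the $\widetilde F_i$ do not vanish. By the definition of $R$, it contains the whole hyperplane $t=0$. Let $\gamma_1,\ldots,\gamma_N$ be new indeterminates, and define $C\subseteq U_{K(\gamma)}$ by the equations $\widetilde F_i=\gamma_it$. Then $C\cap\{t=0\}$ is the base change $Z$ of $Z_\Bbbk$, and $C\setminus\{t=0\}$ is the generic fibre of $G=(G_1,\ldots,G_N)$.

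Since $Z$ is finite, the $N+1$ functions $\widetilde F_i-\gamma_it$ and $t$ form a regular sequence at each point of $Z$. So $t$ is a nonzerodivisor on $C$. If $G$ is not dominant, it follows that $C$ is empty, and both sides of the congruence vanish. Otherwise $C$ is an integral curve over $K(\gamma)$, with function field $K(u,t)$. The degree we want is then the degree of the polar divisor of $t\ell^E$ on the complete normal model of $C$.

\step{3}{Counting poles}
Call a point $P$ of this model \textbf{finite} if $t$ and all the $u_i$ are regular at $P$, and \textbf{infinite} otherwise. Write $v_P$ for the order at $P$, and $\deg P$ for the degree of its residue field over $K(\gamma)$.

A finite zero of $t$ lies over a point of $U$, hence over a point of $Z$. Lengths can be computed on the normalisation \cite[Example~1.2.3]{Ful}, so
\[ \len Z=\sum_{P\text{ finite}}v_P(t)\deg P=-\sum_{P\text{ infinite}}v_P(t)\deg P. \]

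The closure of $C$ in $\PP^{N+1}$ has finitely many points at infinity, and the generic form $\ell$ vanishes at none of them. Thus $v_P(\ell)\leqslant-1$ at every infinite point. If $t$ is algebraic over $K(\gamma)$ then $v_P(t)=0$. Otherwise B\'ezout's theorem gives
\[ v_P(t)\leqslant[K(u,t):K(G,t)]\leqslant10^{sN}\leqslant E. \]
Hence $v_P(t\ell^E)\leqslant0$ at every infinite point, while $t\ell^E$ is regular at every finite point. Its polar divisor therefore has degree
\[ -\sum_{P\text{ infinite}}\big(v_P(t)+E\,v_P(\ell)\big)\deg P\equiv\len Z\pmod E. \]
Since $Q$ divides $E$, this proves the proposition.
\end{proof}

\subsection{From cross-ratios to counts}\label{sec:split}
A five-point constraint fixes two cross-ratios at once. We now show that, modulo $Q$, cross-ratios can be fixed one at a time.

\begin{proposition}\label{prop:split}
Let $|A|=k+4$, and let $\phi_1,\ldots,\phi_{2k}$ be cross-ratios on $X(3,A)$. One can construct in polynomial time a tuple $\Ical$, independent of $\Bbbk$ and with $n=O(kMm)$, such that
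\[ d^\Bbbk_{3,n}(\Ical)\equiv\deg(\phi_1,\ldots,\phi_{2k})\pmod Q. \]
\end{proposition}

\begin{proof}
\step{1}{Frame programs}
A \textbf{frame step} adds a marking $q$ and a constraint $\{a,b,c,d,q\}$, where $a,b,c,d$ are distinct earlier markings. Let $\lambda=(\lambda_1:\lambda_2:\lambda_3)$ be the position of $q$ in the frame $(a,b,c,d)$, so that
\[ q=\Phi_\lambda(a,b,c,d):=\lambda_1[dbc]\,a+\lambda_2[adc]\,b+\lambda_3[abd]\,c. \]
The ratios of the $\lambda_i$ are two new indeterminates, which we call the parameters of the step. They generate the function field of $X(3,\{a,b,c,d,q\})$.

Start from a set $B$ of markings and perform frame steps, with parameters $\Lambda$. Finish by adding $|B|-4$ further constraints $\{a_i,b_i,c_i,d_i,q_i\}$, and call the resulting tuple $\Ical$. Put $X=X(3,B)$. The position of $q_i$ in the frame $(a_i,b_i,c_i,d_i)$ is a rational map $q_i\colon X\dashrightarrow\PP^2$ defined over $\Bbbk(\Lambda)$.

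The function field of $X(3,[n])$ is $\Bbbk(X)(\Lambda)$. The subfield generated by the constraints is generated by $\Lambda$ and the coordinates of the $q_i$. So \eqref{eq:degree} gives
\begin{equation}\label{eq:count}
d^\Bbbk_{3,n}(\Ical)=\prod_i h(q_i)^2.
\end{equation}

In Steps 2--4 we work in a single frame $e_1,e_2,e_3,e_0$, and regard markings as rational maps $X\dashrightarrow\PP^2$. Given a sequence of frame steps, let $\Omega$ be any algebraically closed field over which its inputs are defined and its parameters are algebraically independent. For homogeneous polynomials $\alpha,\beta$ in divisor classes, write $\alpha\sim\beta$ if, for every such $\Omega$, they have the same intersection number with every product of divisor classes defined over $\Omega$. Write $\alpha\equiv\beta$ if these numbers are congruent modulo $Q$. Such relations can be chained: eliminate the last steps first, putting all earlier parameters into $\Omega$.

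\step{2}{A binary operation}
The step $\Phi_\lambda(e_1,e_2,e_3,e_0)$ creates a generic constant point. If $a,b,c$ are three such points, then $p\mapsto\Phi_\lambda(a,b,c,p)$ is linear, with generic eigenvectors and eigenvalues. So four steps apply a generic element of $\PGL_3$ to a marking. Expanding the determinants also shows that $\Psi(p,q):=\Phi_\lambda(p,q,e_1,e_2)$ is given in affine coordinates by
\[ \Psi(p,q)=\big(\alpha x_p+(1-\alpha)x_q,\ \beta y_p+(1-\beta)y_q\big),\qquad \alpha=\frac{\lambda_1-\lambda_3}{\lambda_1-\lambda_2},\quad\beta=\frac{\lambda_1}{\lambda_1-\lambda_2}. \]

For markings $p$ and $q$, possibly equal, define $p*q=\Psi(gp,g'q)$ with $g,g'\in\PGL_3$ independent and generic. This takes nine frame steps. We claim that
\begin{equation}\label{eq:star}
h(p*q)\sim h(p)+h(q),\qquad h(p*q)^2\sim h(p)^2+h(p)h(q)+h(q)^2.
\end{equation}

Let $\Gamma\subseteq(\PP^2\times\PP^2)\times\PP^2$ be the closure of the graph of $\Psi$, and let $h_1,h_2,H$ be the hyperplane classes. The preimage under $\Psi$ of a general line has bidegree $(1,1)$. The preimage of a general point is the graph of an affine automorphism of the plane, whose closure has the class of the diagonal. Therefore
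\[ [\Gamma]=H^2+(h_1+h_2)H+(h_1^2+h_1h_2+h_2^2). \]

Choose a model $X'$ over $\Omega$ which carries the given test classes, and on which $p$ and $q$ are morphisms. Consider the preimage of $\Gamma$ under
\[ (gp,g'q)\times\mathrm{id}\colon X'\times\PP^2\to(\PP^2\times\PP^2)\times\PP^2. \]
Over $\Aaff^2\times\Aaff^2$, this preimage is the graph of $p*q$, with multiplicity one. The remaining part of $\Gamma$ has dimension at most $3$. Kleiman's theorem \cite[Theorem~2(i)]{Kle} says that a general translate under a transitive group action gives a fibre product which is empty or of the expected dimension, in any characteristic. So the preimage of this remaining part has dimension less than $\dim X$. Hence the pullback of $[\Gamma]$ is the class of the closure of the graph of $p*q$. Multiplying by $H$ or $H^2$ and pushing forward to $X'$ proves \eqref{eq:star}.

\step{3}{A filter}
Say that a program $\rho$ with one input has \textbf{type} $(b,\delta)$ if, for every input $p$,
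\[ h(\rho(p))\sim b\,h(p),\qquad h(\rho(p))^2\sim\delta\,h(p)^2. \]
The empty program has type $(1,1)$, and types multiply under composition. If $\rho$ has type $(b,\delta)$ and $q=\rho(p)$, then \eqref{eq:star} shows that
\[ q*p\ \text{ has type }(b+1,\delta+b+1),\qquad q*q\ \text{ has type }(2b,3\delta). \]
So for every $b\geqslant1$ there is a program of length $O(b)$ and type $\big(b,\binom{b+1}{2}\big)$. There is also a program of length $O(1+\log b)$ whose type has first entry $b$.

Take $b=2M-1$. Then $b$ is prime to $M$, and $M$ divides $\binom{b+1}2$. Compose $m$ copies of the first program. Follow them by a program of the second kind whose first entry is an inverse of $b^m$ modulo $Q$. We obtain a program $\rho$ of length $O(Mm)$ whose type is $(1,0)$ modulo $Q$. Using independent parameters for the two copies of $\rho$, \eqref{eq:star} gives
\begin{equation}\label{eq:filter}
h\big(\rho(p)*\rho(z)\big)^2\equiv h(p)\,h(z).
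\end{equation}

\step{4}{The class of a pencil}
Let $p$ be a marking outside the frame. Let $\xi(p)$ be the class of the map $(p_2:p_3)$ to $\PP^1$. Perform the two steps
\[ p'=\Phi_\mu(e_1,e_2,e_3,p)=(\mu_1p_1:\mu_2p_2:\mu_3p_3),\qquad\sigma(p)=\Phi_\lambda(p,p',e_1,e_0). \]
We claim that
\begin{equation}\label{eq:sigma}
h(\sigma(p))\sim h(p)+\xi(p).
\end{equation}

The point $\sigma(p)$ is represented by the vector
\[ S=\lambda_1(\mu_3p_3-\mu_2p_2)\,p+\lambda_2(p_2-p_3)\,p'+\lambda_3[p\,p'\,e_0]\,e_1. \]
View its entries $S_i$ as polynomials in $\lambda,\mu$ over $\Omega(X)$. Their coefficients span the same $\Omega$-vector space as the products $p_ip_j$ with $i\in\{1,2,3\}$ and $j\in\{2,3\}$. The entries have no common factor. Indeed,
\[ S_2/p_2-S_3/p_3=\lambda_2(\mu_2-\mu_3)(p_2-p_3), \]
and neither $\lambda_2$ nor $\mu_2-\mu_3$ divides $S_2$.

Choose a normal model $X'$ over $\Omega$ which carries the test classes, and on which $p$ and $(p_2:p_3)$ are morphisms. The products $p_ip_j$ generate a line bundle of class $h(p)+\xi(p)$. The $S_i$ are sections of its pullback to $X'\times\Aaff^6_{\lambda,\mu}$. They have no common zero divisor dominating $X'$, because they are coprime. They have none of the form $D\times\Aaff^6$, because their coefficients generate the bundle.

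So for generic $\lambda,\mu$ their common zero locus has codimension at least two in $X'$. The two sides of \eqref{eq:sigma} thus differ by a divisor which is exceptional over $X'$, and the projection formula proves the claim.

Let $\theta$ be a program from Step~3 of length $O(\log Q)$, whose type has first entry $Q-1$. By \eqref{eq:star} and \eqref{eq:sigma},
\[ h(\sigma(p)*\theta(p))\sim\xi(p)+Q\,h(p). \]
For a further marking $z$, put $\Theta(p,z)=\rho\big(\sigma(p)*\theta(p)\big)*\rho(z)$. Then \eqref{eq:filter} gives
\begin{equation}\label{eq:gadget}
h(\Theta(p,z))^2\equiv\xi(p)\,h(z).
\end{equation}

\step{5}{Assembly}
Let $B=A\sqcup\{z_1,\ldots,z_k\}$, and write $\phi_i=\crr(a_i;b_i,c_i,d_i,p_i)$. In the frame $(a_i,b_i,c_i,d_i)$, the class $\xi(p_i)$ is $h(\phi_i)$. Working in that frame, with fresh markings and parameters, construct
\[ q_i=\Theta(p_i,z_{\lceil i/2\rceil}). \]
Then add the constraint $\{a_i,b_i,c_i,d_i,q_i\}$. There are $2k=|B|-4$ such constraints.

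Apply \eqref{eq:gadget} to the factors of \eqref{eq:count} one at a time. This gives
\[ d^\Bbbk_{3,n}(\Ical)\equiv\prod_{i=1}^{2k}h(\phi_i)\cdot\prod_{i=1}^{2k}H_i\pmod Q, \]
where $H_i$ is the class $h(z_{\lceil i/2\rceil})$ taken in the $i$th frame. The generic fibre of $X(3,B)\to X(3,A)$ is birational to $(\PP^2)^k$. On it the $H_i$ restrict to hyperplane classes, two for each factor, and so have product $1$. By the projection formula, the right side equals $\prod_ih(\phi_i)$ computed on $X(3,A)$. This is $\deg(\phi_1,\ldots,\phi_{2k})$.
\end{proof}

This proves Theorem~\ref{thm:square}.

\subsection{Euler characteristics}\label{sec:euler}

\begin{theorem}[Theorem~\ref{thm:A}(1)]\label{thm:euler}
Fix $r\geqslant3$. From a circuit for integer polynomials with zero set $V\subseteq\C^N$, one can construct a tuple $\Ical$ with $d_{r,n}(\Ical)\equiv\chi(V)\pmod Q$, in time polynomial in its size, $M$ and $m$.
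\end{theorem}

We use a theorem of Dimca and Papadima \cite[Theorem~1]{DP}. Let $P$ be a nonconstant homogeneous polynomial, let $U=\{P\neq0\}\subseteq\PP^j$, and let $H$ be a generic hyperplane. Then the gradient map $\grad P\colon U\to\PP^j$ has degree $(-1)^j\chi(U\setminus H)$.

\begin{proof}
By \eqref{eq:reduction} we may take $r=3$. By Theorem~\ref{thm:square}, it is enough to construct a square system, with indeterminate coefficients allowed, whose zero scheme is finite of length congruent to $\chi(V)$.

After adding a variable for each term of the circuit, we may assume that $V$ is cut out by polynomials $f_1,\ldots,f_e$ of degree at most two. Put $g=1-\sum_iy_if_i$ and $J=N+e$. The projection $\{g\neq0\}\to\C^N$ has fibre $\C^e$ over points of $V$. Its other fibres are complements of hyperplanes in $\C^e$, and have Euler characteristic zero. So $\chi(\{g\neq0\})=\chi(V)$.

Let $P$ be the homogenisation of $g$ to degree four. It is divisible by the homogenising variable, so $\{P\neq0\}\subseteq\PP^J$ is exactly $\{g\neq0\}$. Let $P_j(v_0,\ldots,v_j)$ be the restriction of $P$ to a generic $\PP^j$, obtained by a linear substitution with indeterminate coefficients. Summing the formula of Dimca and Papadima along a generic flag gives
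\[ \chi(V)=\sum_{j=0}^J(-1)^j\deg(\grad P_j), \]
where the term $j=0$ equals $1$.

The map $\nabla P_j/P_j$ is homogeneous of degree $-1$. Hence $\deg(\grad P_j)$ is the length of the finite scheme defined by the square system
\[ v'P_j(v)=1,\qquad v'\,\partial_iP_j(v)=c_i\quad(0\leqslant i\leqslant j), \]
with the $c_i$ indeterminates. For odd $j$, add an unknown $z$ and the equation $z^{Q-1}=0$. This multiplies the length by $Q-1\equiv-1$. Pad all these systems to a common number of unknowns, by adding unknowns set equal to zero. Call the results $F^{(0)},\ldots,F^{(J)}$.

With one more unknown $w$, the square system
\[ \prod_{j=0}^J(w-j)=0,\qquad\sum_{j=0}^JF^{(j)}\prod_{i\neq j}(w-i)=0 \]
defines the disjoint union of their zero schemes. It has a circuit of polynomial size, and its length is congruent to $\chi(V)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:B}}\label{sec:algorithms}
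(1) A polynomial map $F\colon\C^N\to\C^N$ with a circuit of size $s$ has degree at most $2^{sN}$. Apply Theorem~\ref{thm:square} to the system $F_i-c_i$, with $M=2$ and $m=sN+1$, and then apply \eqref{eq:reduction}. The resulting count determines $\deg F$.

Conversely, in affine coordinates the map defining $d_{r,n}(\Ical)$ has components which are ratios of products of $r\times r$ determinants. Put them over a common denominator, as $P_i/\Delta$. The polynomial map $(v,u)\mapsto(v\Delta,vP_1,vP_2,\ldots)$ has the same degree, and it has a circuit of polynomial size.

(2) Let $\pi$ be the product of the given primes. Apply Theorem~\ref{thm:square} to the equation $\pi u-1=0$, with $Q=2$.

(3) Let $T=\{e_1,e_2,e_3,e_0,p,z\}$, and take the coordinates $x,y$ of $p$ as variables. By Lemma~\ref{lem:monomial}, for each $a\geqslant0$ there is a ruler program marking $y/x^a$. Run the programs for $a$ and $b$ on disjoint sets of new markings. Their parameters and their two outputs form a system of cross-ratios of degree
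\[ \deg(y/x^a,\,y/x^b)=|a-b|. \]

Apply the proof of Proposition~\ref{prop:split} to this system, ordering the cross-ratios as follows. The two cross-ratios of each ruler step share an auxiliary marking $z_i$, and the two outputs share the auxiliary marking $z$. The resulting tuple is glued along $T$ from a half depending only on $a$ and a half depending only on $b$, for fixed $Q$.

So for every $s\geqslant1$, the gluing matrix has a submatrix congruent modulo $Q$ to $(|a-b|)_{0\leqslant a,b\leqslant s}$. The latter has determinant $(-1)^ss\,2^{s-1}$. Taking $Q$ to be a prime greater than $2s$ shows that the rank exceeds $s$. \qed

\section{Compactifications}\label{sec:compact}

In this section $\Bbbk$ has characteristic zero. We construct valuations which no compactification of the relevant kind can hide.

\subsection{Visible valuations}

\begin{definition}
A divisorial valuation $\nu$ of $\Bbbk(X(r,[n]))$, with value group $\Z$, is \textbf{visible} if:
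\begin{itemize}
\item $\nu(\tau)=1$ for some cross-ratio $\tau$;
\item its residue field $\kappa(\nu)$ is generated over $\Bbbk$ by residues of cross-ratios.
\end{itemize}
\end{definition}

Since $\tau$ is a unit on $X(r,[n])$, the centre of $\nu$ on any compactification lies in the boundary.

\begin{proposition}\label{prop:visible}
Let $\nu$ be visible, and let $W$ be its centre on a compactification $\Xbar$.
\begin{enumerate}
\item If $\Xbar$ is smooth with simple normal crossings boundary, then $W$ is a stratum and $\kappa(\nu)$ is purely transcendental over $\Bbbk(W)$.
\item If cross-ratios extend to $\Xbar$, then $W$ is a divisor and $\Bbbk(W)=\kappa(\nu)$.
\item The conclusion of \textup{(2)} holds if $\Xbar$ is the log canonical model.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta=\dim\Xbar$. The field $\kappa(\nu)$ contains $\Bbbk(W)$ and has transcendence degree $\delta-1$.

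(2) Let $\phi$ be a cross-ratio with $\nu(\phi)\geqslant0$. It extends to a morphism to $\PP^1$, whose value at the generic point of $W$ is finite. So its residue lies in $\Bbbk(W)$. These residues generate $\kappa(\nu)$.

(1) Choose cross-ratios $\phi_2,\ldots,\phi_\delta$ whose residues form a transcendence basis of $\kappa(\nu)$, and put
\[ \omega=d\log\tau\wedge d\log\phi_2\wedge\cdots\wedge d\log\phi_\delta. \]
This form has a simple pole along $\nu$. It is built from units on $X(r,[n])$, so it has logarithmic poles on every simple normal crossings compactification.

Near a general point of $W$, choose coordinates $z_1,\ldots,z_\delta$ such that $W=\{z_1=\cdots=z_c=0\}$ and the boundary is $\{z_1\cdots z_{c'}=0\}$, with $c'\leqslant c$. Then
\[ \omega=f\cdot z_{c'+1}\cdots z_\delta\cdot d\log z_1\wedge\cdots\wedge d\log z_\delta \]
with $f$ regular. A wedge product of logarithmic differentials has at most a simple pole along $\nu$. If $c'<c$, then $\nu(z_c)>0$ and $\omega$ would have no pole. So $c'=c$, and $W$ is a stratum.

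If $W$ is not a divisor, blow it up. The result is again a simple normal crossings compactification. The new centre is therefore a stratum which dominates $W$, and so it is a projective bundle over $W$. By Zariski's lemma \cite[Lemma~2.45]{KM}, repeatedly blowing up the centre of a divisorial valuation makes the centre a divisor after finitely many steps. That divisor has function field $\kappa(\nu)$, and it is an iterated projective bundle over $W$.

(3) The log canonical model is the Proj of the ring of logarithmic pluricanonical forms. When this ring is finitely generated, the model is a compactification of $X(r,[n])$ \cite{KT}. A form $\eta$ of weight $j$ in this ring has a pole of order at most $j$ along $\nu$, so $\nu(\eta/\omega^j)\geqslant0$. Thus the generic point of $W$ lies in the chart $\omega\neq0$.

Replacing $\phi_2$ by $1-\phi_2$ in $\omega$ gives a logarithmic form $\omega'$ with $\omega'/\omega=\phi_2/(\phi_2-1)$. So the residue of $\phi_2$ lies in $\Bbbk(W)$. Any cross-ratio with nonconstant residue can serve as $\phi_2$, and hence $\Bbbk(W)=\kappa(\nu)$.
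\end{proof}

\begin{lemma}\label{lem:extend}
Let $\nu$ be a visible valuation on $X(3,[n_1])$. If $r\geqslant3$ and $n-r\geqslant n_1-3$, then $\nu$ extends to a visible valuation on $X(r,[n])$ whose residue field is purely transcendental over $\kappa(\nu)$.
\end{lemma}

\begin{proof}
Place $r+1$ markings at the standard frame $e_1,\ldots,e_r,e_0$ of $\PP^{r-1}$. The affine coordinates $q_i/q_3$ of the other markings are cross-ratios, and they freely generate the function field.

Project from $e_4,\ldots,e_r$ and forget the surplus markings. This gives a dominant map to $X(3,[n_1])$, under which cross-ratios pull back to cross-ratios. The affine coordinates of the target pull back to a subset of the coordinates above. Take the Gauss extension of $\nu$ with respect to the remaining coordinates. Their residues freely generate the new residue field over $\kappa(\nu)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}\label{sec:boundary}
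The variety $Y$ is birational to an irreducible hypersurface in some $\Aaff^N_{\overline\Q}$. Multiplying its equation by the distinct Galois conjugates, we may assume that $Y$ is a component of $\{f=0\}$ for a squarefree $f\in\Z[u_1,\ldots,u_N]$.

By Proposition~\ref{prop:approx} and Lemma~\ref{lem:monomial}, there is a ruler program which marks $\widetilde f/t$, where $\widetilde f=f+tg$ with $g\in R$. Let $n_1$ be its number of markings and $\Lambda$ its set of parameters. Then $X(3,[n_1])$ is birational to the affine space with coordinates $(\Lambda,u,t)$. All these coordinates are cross-ratios, and so is $\alpha\widetilde f/t$ for some $\alpha\in\Bbbk(\Lambda)^*$.

Let $\nu$ be the order of vanishing along the codimension two subvariety $\{u\in Y,\ t=0\}$. At the generic point of this subvariety, $f$ and $t$ are local parameters. So $\nu(t)=1$ and
\[ \kappa(\nu)=\Bbbk(Y)(\Lambda)(f/t), \]
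which is purely transcendental over $\Bbbk(Y)$.

The residues of $\Lambda$ and $u$ generate $\Bbbk(Y)(\Lambda)$. Every element of $R$ is regular at the generic point of the subvariety. Hence the cross-ratio $\alpha\widetilde f/t$ has residue
\[ \alpha\,(f/t+\bar g|_Y),\qquad\text{with }\bar g|_Y\in\Bbbk(Y)(\Lambda). \]
This residue generates $\kappa(\nu)$ over $\Bbbk(Y)(\Lambda)$. So $\nu$ is visible. Lemma~\ref{lem:extend} and Proposition~\ref{prop:visible} now give all three statements, with $n_Y=n_1-3$. \qed

\subsection{Proof of Theorem~\ref{thm:D}}\label{sec:flat}
Choose $r+2$ markings in $[n_0]$ and project from $r-3$ of them. This leaves a frame in the plane and a fifth point $(x,y)$. Thus $x$ and $y$ are cross-ratios on $X(r,[n_0])$.

Up to scaling, only finitely many valuations are centred at generic points of boundary divisors of $\Xbar_0$. Choose an integer $a\geqslant1$ which differs from the ratio of the values of $y$ and $x$ for each of them.

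By Lemma~\ref{lem:monomial}, some ruler program with variables $x,y$ marks $y/x^a$. Let $\nu$ be the monomial valuation of $K(x,y)$ which is trivial on $K$ and has $\nu(x)=1$, $\nu(y)=a$. Its residue field is $K(y/x^a)$, so it is visible. For all large $n$, Lemma~\ref{lem:extend} extends it to a visible valuation on $X(r,[n])$. We label the markings so that $x$ and $y$ are the functions chosen above.

Suppose that $\Xbar$ is as in the theorem. By Proposition~\ref{prop:visible}(2), the centre of $\nu$ on $\Xbar$ is a divisor. Its image is the centre of the restricted valuation on $\Xbar_0$. That centre lies in the boundary, and by the choice of $a$ it has codimension at least two. But a flat morphism cannot send a divisor into a subvariety of codimension two or more. \qed

\end{document}
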